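# Dispersion relation and spin of large skyrmions in quantum Hall droplets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the lowest energy of a charged excitation with $n$ reversed spins in the interior of a large $\nu=1$ droplet. The minimum is taken over all many-electron states of the lowest Landau level, with Coulomb interaction. Upper and lower bounds are proved which agree to all orders in $1/\ln n$. They fix the energy and spin of the skyrmion at small Zeeman coupling, and they show that two equal charges bind.

The charged excitations of the $\nu=1$ ferromagnet are believed to be skyrmions [1–3]. Oaknin, Martín-Moreno and Tejedor [1] described them in droplets by analytical wavefunctions with good quantum numbers, which they tested by diagonalization for $N\le 9$ electrons. Later variational and Hartree–Fock (HF) work refined this description [4,5]. Such calculations bound the energy of a large skyrmion only from above. The classical nonlinear $\sigma$ model predicts an energy $\sqrt{\pi/32}+0.622\,(g|\ln g|)^{1/3}$ at small Zeeman energy $g$ [2,6], and the binding of skyrmions in pairs [6,7]. Its most detailed treatment [8] adds two logarithmic corrections, obtained from an assumed matching of a core to a Bessel tail. That treatment leaves out quantum fluctuations, and its matching is not proved even classically.

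This letter gives two results for the microscopic Hamiltonian:

1) We obtain the dispersion relation of large skyrmions, and their energy and spin as functions of $g$. All logarithms are summed and the relative error is a power. The leading prediction of Refs. [2,6] is confirmed, and the second correction of Ref. [8] is changed.

2) We prove that, for small $g$, two equal charges bind in the full quantum problem.

We measure lengths in units of $l_B$ and energies in units of $e^2/4\pi\epsilon l_B$. The orbitals $|m\rangle$ are eigenstates of $a^\dagger a$, where $a=(R_x+iR_y)/\sqrt2$ and $\mathbf R$ is the guiding center. Let $|F\rangle$ be the filled spin-up level. We work in the Fock space of spin-up holes and spin-down electrons over $|F\rangle$. A sector has $n$ down electrons and $n+Q$ holes. For an orbital operator $O$, put
$$\rho(O)=\sum_{m,m'} O_{mm'}\Big(\delta_{mm'}-\sum_\sigma c^\dagger_{m\sigma}c_{m'\sigma}\Big).$$
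With $D_q=e^{i\mathbf q\cdot\mathbf R}$ and $\rho_q=\rho(D_q)$, the Hamiltonian is
$$H=\int\frac{d^2q}{2\pi}\,\frac{e^{-q^2/2}}{2q}\,\rho_q^\dagger\rho_q .\tag1$$
It is bounded in each sector, because $\|\rho_q\|\le 2n+Q$.

Equation (1) describes the interior of a large droplet. To see this, normal order the Hamiltonian of Ref. [1] with respect to the compact $\nu=1$ state, and let $N\to\infty$ at fixed filling and fixed excitation. The Hartree and confinement energies become independent of $m$, and what remains is (1) plus a multiple of $Q$. By electron–hole symmetry it suffices to take $Q>0$.

Let $E_Q(n)$ be the bottom of the spectrum in a sector, and let $e_Q(g)=\min_n[E_Q(n)+gn]$. With $\gamma$ Euler's constant, define
$$E_\infty=\sqrt{\pi/32},\qquad A=\frac{3\pi^2}{64},\qquad B=2e^{-1-2\gamma}E_\infty,$$
$$\mathcal E(n)=\inf_{b>0}\Big[\frac Ab+Be^{-2n/b^2}\Big].$$
For small $g$, let $w$ be the large root of
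$$g=8B^3A^{-2}w^2e^{-3w},\qquad\text{and put}\quad n_w=\frac{A^2e^{2w}}{8B^2w}.\tag2$$

**Theorem.** *Let $\vartheta=10^{-4}$. As $n\to\infty$ and $g\to0$,*
$$E_1(n)=E_\infty+\mathcal E(n)\,[1+O(n^{-\vartheta})],\tag3$$
$$e_1(g)=E_\infty+B(1+3w)e^{-w}\,[1+O(g^{\vartheta})].\tag4$$
*Every $n$ that minimizes $E_1(n)+gn$ equals $n_w[1+O(g^\vartheta)]$. Moreover,*
$$2E_\infty\le e_2(g)\le 2E_\infty+Cg^{1/3}.\tag5$$

To leading order, (3) and (4) read
$$E_1(n)-E_\infty\sim\frac{3\pi^2}{128}\sqrt{\frac{\ln n}{n}},\qquad e_1(g)-E_\infty\sim\frac{(3\pi)^{4/3}}{32}\,(g|\ln g|)^{1/3}.$$
Hence $e_2<2e_1$ for all sufficiently small $g$.

For large $n$, the infimum defining $\mathcal E(n_w)$ is attained at $b^2=2n_w/w$. This gives $\mathcal E(n_w)=B(1+2w)e^{-w}$ and $\mathcal E'(n_w)=-g$. Thus $\mathcal E$ is positive, decreasing and eventually convex, and for small $g$
$$\min_{n\ge0}\,[\mathcal E(n)+gn]=B(1+3w)e^{-w}.\tag6$$

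We use the following notation. Put $\lambda=g^{-1/3}$ and $\kappa=\sqrt{g/E_\infty}$. The letters $C,c$ denote positive constants. We write $X\lesssim Y$, or $X=\tilde O(Y)$, when $X\le C(\ln\lambda)^CY$. An integral without a differential means $\int d^2r/2\pi$, and norms of functions refer to this measure. For operators, $\|\cdot\|_1$ and $\|\cdot\|_2$ are the trace and Hilbert–Schmidt norms.

If $O_{\mathbf r}$ is the magnetic translate of $O$ and $\partial=(\partial_x-i\partial_y)/\sqrt2$, then
$$\int O_{\mathbf r}=\operatorname{tr}O,\qquad \partial O_{\mathbf r}=[a^\dagger,O]_{\mathbf r}.\tag7$$
Also $\langle m|D_q|m\rangle=L_m(x)e^{-x/2}$, with $x=q^2/2$ and $L_m$ a Laguerre polynomial.

We shall need $f_l=l^{-1}(1-1/l)^{a^\dagger a}$, for which $\operatorname{tr}f_lD_q=e^{-(2l-1)q^2/4}$. It is the average of $|0\rangle\langle0|_{\mathbf r}$ with a Gaussian $\varphi_l$ of variance $l-1$ per coordinate. The matrix elements of $[f_l,a]$ give
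$$\|[f_l,D_q]\|_2\le Cq/l,\qquad \|[f_l,D_q]\|_1\le Cq/\sqrt l .\tag8$$

Finally, define
$$\mathcal C_d[\mu]=\frac12\iint\frac{\mu(\mathbf r)\mu(\mathbf r')}{\sqrt{|\mathbf r-\mathbf r'|^2+d^2}},\qquad \mu_b=\frac{2b^2}{(r^2+b^2)^2}.$$
The density $\mu_b$ has Fourier transform $qbK_1(qb)$, so $\mathcal C_d[\mu_b]=A/b-O(d/b^2)$.

We begin with the wavefunctions that give the upper bounds. Following Refs. [1,3], consider
$$e^{\Lambda^\dagger}c_{0\uparrow}\cdots c_{Q-1\uparrow}|F\rangle,\qquad \Lambda^\dagger=\sum_{m\ge Q}\tan\theta_m\,c^\dagger_{m-Q\downarrow}c_{m\uparrow}.\tag9$$
Each power of $\Lambda^\dagger$ has definite $S_z$ and angular momentum. The whole sum is a Slater determinant, with one-body projector $P$. Put $\theta_m=\pi/2$ for $m<Q$, and $y_m=\sin^2\theta_m$. Orbital $m$ carries charge $y_m-y_{m+Q}$. The charge density $\mu^0(r)$ is the average of these numbers over a Poisson distribution of mean $r^2/2$.

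By Wick's theorem, the energy is $\mathcal C_0[\mu^0]$ plus the integral in (1) with $\rho_q^\dagger\rho_q$ replaced by $\frac12\|[D_q,P]\|_2^2$. Since $\|[D_q,P]\|_2\le\|[\mathbf q\cdot\mathbf R,P]\|_2$, this second term is at most $E_\infty\|[a,P]\|_2^2$. Up to sign, the two off-diagonal blocks of $[a,P]$ have the entries ($m\ge Q$)
$$\sqrt{m-Q}\cos\theta_{m-1}\sin\theta_m-\sqrt m\sin\theta_{m-1}\cos\theta_m,$$
$$\sqrt{m-Q}\sin\theta_{m-1}\cos\theta_m-\sqrt m\cos\theta_{m-1}\sin\theta_m .$$
Their squares differ by $Q(y_{m-1}-y_m)$, which sums to $Q$. Therefore
$$\langle H\rangle\le QE_\infty+\mathcal C_0[\mu^0]+2E_\infty\sum_{m>Q}\big(\sqrt m\tan\theta_m-\sqrt{m-Q}\tan\theta_{m-1}\big)^2.\tag{10}$$

For $Q=2$, take $\tan\theta_m=\lambda^2/\sqrt{m(m-1)}$, as in Ref. [1]. The sum in (10) vanishes and $\langle\hat n\rangle\le C\lambda^2$. The density $\mu^0$ has mass 2 and lies between $0$ and $C/\lambda^2$, so $\mathcal C_0\le C/\lambda$. This proves the upper bound in (5).

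For $Q=1$, take $b^2=2n_w/w$ and the Bessel tail suggested by the classical theory [8],
$$\tan\theta_m=b\kappa K_1(\xi),\qquad \xi=\kappa\sqrt{2m}.$$
By Cauchy–Schwarz, the sum in (10) is at most $\frac12b^2\kappa^2\int_0^\infty\xi K_0^2\,d\xi=b^2\kappa^2/4$. The last term of (10) is thus at most $gb^2/2=Be^{-w}$.

To estimate $\mathcal C_0$, treat $m$ as continuous and put $s=\cot^2\theta_m$. Then
$$-y'=\Big(1+\frac{\xi K_0}{K_1}\Big)\frac{s}{m(1+s)^2}.$$
This lies between $0$ and $C/b^2$. For $m\le b/\kappa$ it equals $2b^2(2m+b^2)^{-2}[1+\tilde O(\kappa b)]$. Hence the probabilities $y_m-y_{m+1}$ are within $\tilde O(\kappa b)$, in $\ell^1$, of the probabilities $2b^2/[(2m+b^2)(2m+2+b^2)]$. The latter are convex in $m$, so their Poisson average is at least $(1-2/b^2)\mu_b$. It follows that $\|\mu^0-\mu_b\|_1\lesssim\lambda^{-1/2}$. Both densities have potentials bounded by $C/b$, and so
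$$\langle H\rangle\le E_\infty+\mathcal E(n_w)[1+\tilde O(\lambda^{-1/2})].$$

Next bound $\sum_{m\ge1}y_m$ by an integral over $r=\sqrt{2m}$. Use $y\le b^2/(r^2+b^2)$ for $r<\sqrt{b/\kappa}$, and $y\le\tan^2\theta$ beyond. This gives
$$\langle\hat n\rangle\le b^2\Big[\ln\frac2{\kappa b}-\gamma-\frac12+\tilde O(\kappa b)\Big]=n_w+\tilde O(\lambda^{3/2}).$$
The variance of $\hat n$ is at most its mean, so the components with $n>n_w+\lambda^{5/3}$ have weight $\tilde O(\lambda^{-4/3})$. As $H\ge0$, some component with $n\le n_w+\lambda^{5/3}$ has energy at most $E_\infty+\mathcal E(n_w)[1+\tilde O(\lambda^{-1/3})]$.

Moreover, $E_1(n)$ is nonincreasing. Let $S^-$ be the spin-lowering operator with orbital kernel $f_l/\|f_l\|_2$, and let $l\to\infty$. On a fixed sector, $S^+\to0$ and $[S^+,S^-]\to1$ strongly, so $\|S^-\Phi\|\to\|\Phi\|$ for every $\Phi$. By (8), $\|[\rho_q,S^-]\|\to0$. Dominated convergence then shows that the energy of $S^-\Phi$ tends to that of $\Phi$. The upper bounds in (3) and (4) follow.

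We now show that no other state does better. The starting point is a decomposition of $H$ into charges of discs. It is modeled on the Fefferman–de la Llave decomposition [9], and it uses integrality of the charge as in Yamada's inequality [10]. Let $\Pi_k$ project on the orbitals $m<k$, and put $h_k(\mathbf r)=\rho((\Pi_k)_{\mathbf r})$. At fixed $\mathbf r$ these operators commute and have integer eigenvalues, and $|h_{k+1}-h_k|\le1$. Consequently
$$h_k(h_k-1)\ge0,\qquad h_kh_{k+1}\ge0,\qquad \int h_k=kQ .$$

Let $H^{(d)}$ be the Hamiltonian (1) for the potential $V(r)=1/r-1/\sqrt{r^2+d^2}$, with $0<d\le\infty$. In it, $1/2q$ is replaced by $v(x)=(1-e^{-qd})/2q$. We claim that
$$H^{(d)}=Q\sum_{k\ge1} k\alpha_k+\sum_{k\ge1}\Big[\alpha_k\!\int h_k(h_k-1)+\beta_k\!\int h_kh_{k+1}\Big]\tag{11}$$
with $\alpha_k,\beta_k\ge0$, and that
$$\sum_k k\alpha_k\ge E_\infty-\frac1{2d^3},\qquad \sum_{k>k_0}k\alpha_k\le Ck_0^{-1/2}.\tag{12}$$
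For $d=\infty$ we claim further that $\sum k\alpha_k=E_\infty$ and $\alpha_k,\beta_k\ge ck^{-5/2}$. In particular $H\ge QE_\infty$, which completes (5).

Put $F_k=\sum_{m<k}L_m=L^{(1)}_{k-1}$. By Plancherel's formula, (11) follows from the expansion
$$v=\sum_k(\alpha_kF_k^2+\beta_kF_kF_{k+1})\quad\text{in }L^1(e^{-x}dx).\tag{13}$$
The pseudopotentials $V_m=2\int_0^\infty vL_m(2x)e^{-2x}dx$ are continuous functionals on this space, and they tend to zero. They determine $v$, because they determine the moments of $ve^{-2x}$. It therefore suffices to match $U_m=V_m-2V_{m+1}+V_{m+2}$. For a polynomial, $V_m$ and $U_m$ are its coefficients in the bases $L_m(2x)$ and $L^{(2)}_m(2x)$.

Write $\eta_k=4^{-k}\binom{2k}k$. Howell's formula [11] gives
$$L_j^2=\sum_{k\le j}\eta_k\eta_{j-k}L_{2k}(2x),\qquad F_{j+1}^2=(j+1)\sum_{k\le j}\frac{\eta_k\eta_{j-k}}{k+1}L^{(2)}_{2k}(2x).$$
Using $2F_jF_{j+1}=F_j^2+F_{j+1}^2-L_j^2$, the matching conditions become
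$$Y_k:=\frac{U_{2k-1}}{\eta_k}=\sum_{j\ge0}\eta_j\beta_{k+j},$$
$$Z_k:=\frac{(k+1)U_{2k}}{\eta_k}=\sum_{j\ge0}\eta_j\big[(k+j+1)\alpha_{k+j+1}+j\beta_{k+j}\big].$$
Since $\sum_{i+j=m}\eta_i\eta_j=1$ and $\sum_{i+j=m}j\eta_i\eta_j=m/2$, these are solved by
$$\beta_k=\sum_j\eta_j(Y_{k+j}-Y_{k+j+1}),\qquad (k+1)\alpha_{k+1}=\sum_j\eta_jT_{k+j},$$
where $T_k=Z_k-Z_{k+1}-\frac12Y_{k+1}$.

To check the signs, recall that $V_m$ is the average of $V(2\sqrt u)$ with weight $u^me^{-u}/m!$. Two integrations by parts show that $G_m=(m+1)(m+2)U_m$ is the same average of
$$\frac{r^2V''-rV'}4=\frac3{4r}\big[1-(1+d^2/r^2)^{-5/2}\big].$$
This function is positive and decreasing. So $G_m$ decreases, and $G_m\le C(m+1)^{-1/2}$. The sequence $\omega_k=(2k+1)\eta_k$ increases like $\sqrt k$, and
$$Y_k=\frac{G_{2k-1}}{2k\omega_k},\qquad Z_k=\frac{G_{2k}}{2\omega_k},$$
$$2\omega_{k+1}T_k=G_{2k}-G_{2k+2}+\frac{G_{2k}-G_{2k+1}}{2k+2}.$$
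Thus $Y_k$ decreases and $T_k\ge0$, which gives $\alpha_k,\beta_k\ge0$.

The bounds $Y_k\le Ck^{-2}$ and $\sum_{j\ge k}T_j\le Z_k\le C/k$ give $\sum k\beta_k<\infty$ and the second part of (12). The series (13) then converges, since $\int F_k^2e^{-x}dx=k$. The orthogonality relation $\int xF_jF_ke^{-x}dx=k\delta_{jk}$ gives $\sum k\alpha_k=\int xve^{-x}dx$, and hence the first part of (12). For $d=\infty$ we have $G_m=\frac38\sqrt\pi\,\eta_m$. Then $T_k\ge c(k+1)^{-2}$ and $Y_k-Y_{k+1}\ge ck^{-3}$, which give the remaining claims.

From now on $Q=1$. Write $I_k=\int\langle h_k(h_k-1)\rangle$, $J_k=\int\langle h_kh_{k+1}\rangle$ and $\mathcal H=H+g\hat n-e_1(g)\ge0$. By the upper bound and (11), every state with $\langle\mathcal H\rangle\lesssim1/\lambda$ obeys
$$\langle\hat n\rangle\lesssim\lambda^2,\qquad \sum_k k^{-5/2}(I_k+J_k)\lesssim1/\lambda.\tag{14}$$
A state with definite $n$ has no transverse magnetization, and it may be spread over the whole plane. In the first two of the five steps below, we convert it into a localized state with sharp local spins, at a negligible cost in energy.

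**i)** *We first localize the reversed spins.* Take $n$ minimizing $E_1(n)+gn$, and a unit vector $\Psi$ in that sector with $\|\mathcal H\Psi\|\le\lambda^{-2}$. For the orbitals centered at $\mathbf r$, put $p_j=1-n_{j\uparrow}$ and $N_k=\sum_{j<k}n_{j\downarrow}$. By Plancherel's formula, $\int n_{k\downarrow}p_j$ is symmetric in $j,k$. Hence $\int n_{k\downarrow}h_k=\int(h_{k+1}-h_k)N_k$, and summation by parts gives
$$\int h_tN_t=\sum_{k<t}\int n_{k\downarrow}(h_k+h_{k+1}).$$
Checking the cases $n_{k\downarrow}=0,1$ shows that
$$n_{k\downarrow}(h_k+h_{k+1})\ge h_k-h_kh_{k+1}-\tfrac12h_{k+1}(h_{k+1}-1).$$
By (14), there is an integer $t$ with $\lambda^2\lesssim t\le\lambda^2$ such that $\sum_{k\le t}(I_k+J_k)\le t^2/8$ and $I_t\le t$. Then $\int\langle h_tN_t\rangle\ge t^2/4$ and $\int\langle h_t^2\rangle\le2t$. Cauchy–Schwarz gives $\int\langle N_t^2\rangle\ge t^3/32$.

Let $\mathcal N_{\mathbf r}$ be the one-body operator with kernel $(tf_t)_{\mathbf r}$ acting on the down electrons. It commutes with $N_t(\mathbf r)$, and
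$$N_t/e\le\mathcal N_{\mathbf r}\le\hat n,\qquad \int\mathcal N_{\mathbf r}=tn .$$
Therefore $W=\int\langle\mathcal N_{\mathbf r}^2\rangle\gtrsim\lambda^6$ and $\int\langle\mathcal N_{\mathbf r}^3\rangle\ge W^2/(tn)\gtrsim\lambda^2W$.

Equations (7) and (8) give
$$\Big\|\int[\mathcal N_{\mathbf r},[\mathcal N_{\mathbf r},\rho_q]]\Big\|\le Cnq^2,\qquad \int[\mathcal N_{\mathbf r},\rho_q]^\dagger[\mathcal N_{\mathbf r},\rho_q]\le Cn^2q^2.$$
Use these in the localization formula [12]
$$\mathcal N\mathcal H\mathcal N=\tfrac12\{\mathcal N^2,\mathcal H\}-\tfrac12[\mathcal N,[\mathcal N,H]].$$
The result is
$$\int\langle\mathcal N_{\mathbf r}\mathcal H\mathcal N_{\mathbf r}\rangle\le tn^2\|\mathcal H\Psi\|+Cn^2\lesssim\lambda^{-2}W.$$
Put $\epsilon_1=\lambda^{-25/8}$. Then for some $\mathbf r$, which we take as the origin, the normalized state $\mathcal N_{\mathbf r}\Psi$ satisfies
$$\langle\epsilon_1\mathcal N_0-\mathcal H\rangle\gtrsim\lambda^{-9/8}.\tag{15}$$

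**ii)** *We next make the local spins sharp.* Let $\mathbf s^0(\mathbf r)=\langle c_0^\dagger\boldsymbol\sigma c_0\rangle$ be the polarization of the orbital at $\mathbf r$. It satisfies $|\mathbf s^0|\le1$ and $\int(1-s_z^0)=2\langle\hat n\rangle+1$. With $\epsilon_2=\lambda^{-13/4}$, consider
$$\mathcal F=\langle\mathcal H-\epsilon_1\mathcal N_0\rangle-\epsilon_2\int|\mathbf s^0-\hat z|^2$$
on unit vectors in the domain of $\hat n$. The two subtracted terms total at most $C\epsilon_1(\langle\hat n\rangle+1)$, and $\epsilon_1\ll g$. So $\mathcal F$ is bounded below.

Fix a state $\Phi$ within $\lambda^{-10}$ of the infimum. By (15), $\mathcal F(\Phi)<0$, which gives $\langle\hat n\rangle\lesssim\lambda^2$. Using (15) once more,
$$\langle\mathcal H\rangle\lesssim\lambda^{-9/8},\qquad \langle\mathcal N_0\rangle\gtrsim\lambda^2.\tag{16}$$
Unless otherwise indicated, expectation values now refer to $\Phi$.

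Put $l=\lambda^{7/4}$. Let $\mathbf S(\mathbf r)$ be the one-body operator with kernel $(f_l)_{\mathbf r}\boldsymbol\sigma$. Its components have norm at most 1, and its mean is $\mathbf s=\varphi_l*\mathbf s^0$. Fix a point and a component, and let $X=S_a(\mathbf r)/2$. The vectors $(\cos X\pm\sin X)\Phi/\sqrt2$ define two normalized states with probabilities $\nu_\pm$. Their mixture equals the equal mixture of $e^{\pm iX}\Phi$, in which terms of first order in $X$ cancel.

The norm of a one-body operator is at most the trace norm of its kernel. Hence (8) gives
$$\|[X,\rho_q]\|\le Cq\,l^{-1/2},\qquad \|[X,[X,\rho_q]]\|\le Cq\,l^{-3/2}.$$
Since $\langle H\rangle\le C$, passing to the mixture changes $\langle H\rangle$ by at most $C/l$. It changes any one-body expectation with kernel of norm at most 1 by at most $C\operatorname{tr}f_l^2\le C/l$. This covers $\hat n$, $\mathcal N_0$ and, by duality, $\mathbf s^0$ in $L^1$.

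The last term of $\mathcal F$ is quadratic, so
$$\sum_\pm\nu_\pm\mathcal F(\Phi_\pm)\le\mathcal F(\Phi)+\frac Cl-\epsilon_2\nu_+\nu_-\int|\mathbf s^0_+-\mathbf s^0_-|^2.$$
By near-minimality, the final term is at most $C/l$ in size. On the other hand,
$$|\langle X\rangle_+-\langle X\rangle_-|^2\le \frac Cl\int|\mathbf s^0_+-\mathbf s^0_-|^2,$$
$$\nu_+\nu_-(\langle X\rangle_+-\langle X\rangle_-)=\tfrac12\operatorname{Cov}(X,\sin2X)\ge\cos(1)\operatorname{Var}X.$$
Combining these gives, at every point,
$$\operatorname{Var}S_a(\mathbf r)\le C\epsilon_2^{-1/2}l^{-1}=C\lambda^{-1/8}.\tag{17}$$

**iii)** *The field $\mathbf s$ has nearly unit length.* Let $\pi_k^+$ and $\pi_k^-$ be the probabilities of $h_k\ge1$ and $h_k\le-1$, convolved with $\varphi_l$. Write $\pi^\pm=\pi_1^\pm$. The smoothed charge density is $\mu=\pi^+-\pi^-$, with $\int\mu=1$ and $\int\pi^-=I_1/2\lesssim1/\lambda$.

From here on $d=\lambda^{1/2}$, and $\alpha_k$ denotes the coefficients for this $d$. Apply (11) to $H^{(d)}$, and apply $\langle\rho_q^\dagger\rho_q\rangle\ge|\langle\rho_q\rangle|^2$ to $H-H^{(d)}$. This gives
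$$\langle H\rangle-E_\infty+\lambda^{-3/2}\ge\sum_k\alpha_kI_k+\int\frac{d^2q}{2\pi}\frac{e^{-q^2/2-qd}}{2q}|\langle\rho_q\rangle|^2\ge\sum_k\alpha_kI_k+\mathcal C_d[\mu].\tag{18}$$
The Fourier transform of $\mu$ is $\langle\rho_q\rangle e^{-(2l-1)q^2/4}$. Cauchy–Schwarz and (18) therefore give $|\mu|\lesssim\lambda^{-1/2}l^{-3/4}$. Also $\pi^-\le CI_1/l$, so $\pi^\pm\lesssim\lambda^{-1/16}/l$.

We need a pointwise gradient bound, of the type introduced in Ref. [13]. For any spin axis, $c^\dagger_{k\tau}c_{k-1,\sigma}$ raises $h_k$ by one. Split the state on which it acts according to whether $h_k\le-1$ or $h_k\ge0$. Then (7) and Cauchy–Schwarz give
$$\Big|\partial\,\varphi_l*\Big\langle\frac1k\sum_{j<k}c^\dagger_{j\tau}c_{j\sigma}\Big\rangle\Big|\le\sqrt{\frac{\pi_k^-}{k}}+\sqrt{\frac{\pi_k^+}{k}\;\varphi_l*\langle n_{k-1,\sigma}\rangle}.\tag{19}$$
The same bound holds without the convolutions. For $k=1$ it yields $|\nabla\mathbf s|\lesssim\lambda^{-1/32}l^{-1/2}$.

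Let $\mathcal S_{\mathbf r}\ge0$ be the two-body operator with kernel $(f_l\otimes f_l)_{\mathbf r}$ times the singlet projector. Since $\boldsymbol\sigma_1\cdot\boldsymbol\sigma_2=1-4P_{\rm singlet}$, we have $\mathbf S^2\ge[1-\rho((f_l)_{\mathbf r})]^2-8\mathcal S_{\mathbf r}$. With (17), this gives
$$1-|\mathbf s|^2\le C\lambda^{-1/8}+\Omega,\qquad \Omega=2\pi^++8\langle\mathcal S_{\mathbf r}\rangle\ge0.\tag{20}$$

We claim that $\int\Omega\lesssim l$. Integrating a two-body kernel over translations gives half its partial trace over the center of mass. Let $\mathcal A_j$ be the mean number of pairs with relative angular momentum $2j$, and let $f_{l,j}$ be the eigenvalues of $f_l$. Then
$$\int\langle\mathcal S_{\mathbf r}\rangle=\tfrac12\sum_jf_{l,2j}\,\mathcal A_j,\qquad \int\langle n_{k\uparrow}n_{k\downarrow}\rangle=\tfrac12\sum_{j\le k}\eta_j\eta_{k-j}\,\mathcal A_j.$$
Now $n_{k\uparrow}n_{k\downarrow}\le(h_{k+1}-h_k)^2\le h_k^2+h_{k+1}^2$. Also $\eta_j\eta_{k-j}\ge1/(2k+2)$ and $f_{l,2j}\le l^{-1}\sum_{k\ge j}f_{l,k}$. Hence, by (14),
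$$\int\langle\mathcal S_{\mathbf r}\rangle\le\frac Cl\sum_kf_{l,k}(k+1)(2k+1+I_k+I_{k+1})\lesssim l+\frac{l^{3/2}}\lambda\lesssim l ,$$
which proves the claim.

Suppose that $1-|\mathbf s|^2=\delta_0\gg\lambda^{-1/8}$ at some point. By the gradient bound and (20), $\Omega\ge\delta_0/4$ on a disc of radius $\gtrsim\delta_0\lambda^{1/32}\sqrt l$. Thus $\delta_0^3\lambda^{1/16}\lesssim1$. We conclude that everywhere
$$1-|\mathbf s|\lesssim\varepsilon:=\lambda^{-1/48}.\tag{21}$$

**iv)** *The core is a Belavin–Polyakov skyrmion.* Put $\mathbf m=\mathbf s/|\mathbf s|$. At a given point choose right-handed spin axes $(\mathbf e_1,\mathbf e_2,\mathbf m)$, and let $\chi_\pm=\frac12(\mathbf e_1\pm i\mathbf e_2)\cdot\partial\mathbf m$. Then
$$|\nabla\mathbf m|^2=4(|\chi_+|^2+|\chi_-|^2),\qquad \partial_x\mathbf m\times\partial_y\mathbf m=2(|\chi_+|^2-|\chi_-|^2)\,\mathbf m .$$
Along this axis, $\varphi_l*\langle n_{0\downarrow}\rangle=(1-\mu-|\mathbf s|)/2\lesssim\varepsilon$. So (19) gives
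$$|\mathbf s||\chi_+|\le\sqrt{\pi^-}+\tilde O(\sqrt\varepsilon)\sqrt{\pi^+},\qquad |\mathbf s||\chi_-|\le\sqrt{\pi^-}+\sqrt{\pi^+}.\tag{22}$$
Consequently $\int|\chi_+|^2\lesssim\varepsilon$ and $\int|\chi_-|^2\le1+\tilde O(\varepsilon)$.

The degree of $\mathbf m$ is the integer $\int(|\chi_+|^2-|\chi_-|^2)$. We show that it is not zero. Since $n_{0\downarrow}\le1-c_0^\dagger\sigma_zc_0$, Eqs. (16) and (21) imply that the average of $1-m_z$ with a Gaussian of variance $t-l$ is $\gtrsim1$. Therefore $\int|\mathbf m-\hat z|^4\gtrsim\lambda^2$, whereas $\int|\mathbf m-\hat z|^2\lesssim\lambda^2$. Ladyzhenskaya's inequality $\|u\|_4^4\le C\|u\|_2^2\|\nabla u\|_2^2$ then gives $\int|\nabla\mathbf m|^2\gtrsim1$. It follows that the degree is $-1$, and that $\int|\nabla\mathbf m|^2d^2r=8\pi+\tilde O(\varepsilon)$.

We now use the rigidity theorem of Bernand-Mantel, Muratov and Simon [14]. Let
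$$\mathbf u_b=\frac{(2bx,\;2by,\;r^2-b^2)}{r^2+b^2}.$$
The theorem states that, for every finite-energy map $\mathbf m:\mathbb R^2\to S^2$ of degree $-1$, there are $b>0$, $\mathcal R\in SO(3)$ and $\mathbf r_c$ such that $\mathbf u=\mathcal R\mathbf u_b(\mathbf r-\mathbf r_c)$ satisfies
$$\int|\nabla(\mathbf m-\mathbf u)|^2d^2r\le C\Big(\int|\nabla\mathbf m|^2d^2r-8\pi\Big),$$
with a universal constant $C$.

Move the origin to $\mathbf r_c$. As $|\nabla\mathbf u|^2=4\mu_b$, we obtain $\||\chi_-|^2-\mu_b\|_1\lesssim\sqrt\varepsilon$. The second inequality in (22) is nearly saturated after integration, because $\int|\chi_-|^2\ge1$. Hence
$$\|\pi^+-\mu_b\|_1+\|\mu-\mu_b\|_1\lesssim\sqrt\varepsilon.\tag{23}$$
Half the mass of $\mu_b$ lies in $r<b$, and $\pi^+\le C/l$, so $b^2\ge cl$. The form $\mathcal C_d$ is positive, and the potential of $\mu_b$ is at most $C/b$. Therefore
$$\mathcal C_d[\mu]\ge\frac Ab\,[1-\tilde O(\sqrt\varepsilon)].\tag{24}$$
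By (18), this forces $b\gtrsim\lambda$.

Put $L=\varepsilon^{-1/20}=\lambda^{1/960}$ and $r_0=Lb$. The labels "in" and "out" refer to $r<r_0$ and $r>r_0$. Comparing $\partial_x\mathbf m\times\partial_y\mathbf m$ with $\partial_x\mathbf u\times\partial_y\mathbf u=-2\mu_b\mathbf u$ gives $\int\mu_b|\mathbf m-\mathbf u|\lesssim\sqrt\varepsilon$. Inside, $\mu_b\ge1/(2L^4b^2)$, so $\int_{\rm in}|\mathbf s-\mathbf u|\lesssim b^2L^{-6}$.

Both $\int_{\rm in}|\mathbf s-\hat z|^2$ and $\int_{\rm in}|\mathbf u-\mathcal R\hat z|^2$ are $\lesssim b^2$. It follows that $|\mathcal R\hat z-\hat z|\lesssim1/L$. The transverse components of $\mathbf u_b$ integrate to zero on the disc, and its $z$ component has positive integral. So the tilt can only increase $\int_{\rm in}(1-u_z)$, and
$$\int_{\rm in}\frac{1-s_z}2\ge b^2\ln L-\tilde O(b^2/L).\tag{25}$$
In particular $b\lesssim\lambda$.

Finally, let $\psi=(s_x+is_y)/2$ and $\Theta=\int_{\rm in}\partial\psi$. Since $\Theta$ is a boundary integral, replacing $\mathbf s$ by $\mathbf m$ changes it by $\tilde O(\varepsilon r_0)$. Replacing $\mathbf m$ by $\mathbf u$ changes it by $\tilde O(\sqrt\varepsilon\,r_0)$. For $\mathbf u_b$ it equals $(b/\sqrt2)L^2/(1+L^2)$, and $\mathcal R$ is within $\tilde O(1/L)$ of a rotation about $\hat z$. Thus
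$$|\Theta|=\frac b{\sqrt2}\,[1+\tilde O(1/L)].\tag{26}$$

**v)** *The core forces a tail.* Choose $k\le\lambda$ minimizing $\delta=I_k/2k$. By (12) and (18), $\delta\lesssim1/\lambda$ and
$$\sum_j\alpha_jI_j\ge2E_\infty\delta-\tilde O(\lambda^{-3/2}).\tag{27}$$

Averaging a one-body density over the orbitals $j<k$ amounts to replacing $\varphi_l$ by $k^{-1}F_k(-\nabla^2/2)\varphi_l$. The coefficient of $x^j$ in $F_k/k$ is at most $k^j/[j!(j+1)!]$ in modulus, and $\|\nabla^{2j}\varphi_l\|_1\le(Cj/l)^j\|\varphi_l\|_1$. So the two convolution operators differ by at most $Ck/l\le C\lambda^{-3/4}$ on $L^1$ and on $L^2$.

This has two consequences. First, the unsmoothed form of (19) gives $\|\nabla\mathbf s^0\|_2\le C$. Hence $\partial\psi$ is within $C\lambda^{-3/4}$, in $L^2$, of the derivative in (19) with $\tau=\uparrow$, $\sigma=\downarrow$ and the fixed axis $\hat z$. Second, $\|\langle h_1\rangle\|_1\le C$, so $\varphi_l*\langle h_k\rangle/k$ is within $C\lambda^{-3/4}$ of $\mu$ in $L^1$.

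For an integer $h$, the indicator of $h\le-1$ is at most $h(h-1)/2$. The indicator of $h\ge1$ is at most $h+h(h-1)/2$. Together with (23), this gives
$$\int\frac{\pi_k^-}k\le\delta,\qquad \int_{\rm out}\frac{\pi_k^+}k\lesssim L^{-2}.$$
Since $\int\langle n_{k-1,\downarrow}\rangle=\langle\hat n\rangle\lesssim\lambda^2$, Eq. (19) yields
$$|\partial\psi|\le\zeta_1+\zeta_2,\qquad \|\zeta_1\|_2\le\sqrt\delta+C\lambda^{-3/4},\qquad \int_{\rm out}\zeta_2\lesssim\lambda/L .$$

Take the test function $\Gamma=K_0(\kappa\max(r,r_0))$, and let $\Gamma_0=K_0(\kappa r_0)$. From $\int\Gamma\,\partial\psi=-\int\psi\,\partial\Gamma$ and Cauchy–Schwarz,
$$\Gamma_0\Big(|\Theta|-\int_{\rm out}\zeta_2\Big)\le\Big(\frac{\|\Gamma\|_2^2}{2E_\infty}+\frac{\|\partial\Gamma\|_2^2}g\Big)^{1/2}\Big(2E_\infty\|\zeta_1\|_2^2+g\int_{\rm out}|\psi|^2\Big)^{1/2}.$$
The first bracket on the right equals
$$\frac1{2g}\int(\kappa^2\Gamma^2+|\nabla\Gamma|^2)=\frac{\Gamma_0}{2g}\Big[\kappa r_0K_1(\kappa r_0)+\tfrac12\kappa^2r_0^2\Gamma_0\Big]=\frac{\Gamma_0}{2g}\,[1+\tilde O(L^2/\lambda)].$$
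Using (26) and $|\psi|^2\le(1-s_z)/2$, we obtain
$$2E_\infty\delta+g\int_{\rm out}\frac{1-s_z}2\ge gb^2\Big(\ln\frac2{\kappa Lb}-\gamma\Big)-\tilde O\Big(\frac1{\lambda L}\Big).\tag{28}$$

We can now finish the proof. Combine (16), (18), (24), (25), (27) and (28), and recall that $\int(1-s_z)/2=\langle\hat n\rangle+\frac12$. The factor $L$ cancels in the logarithm:
$$e_1(g)-E_\infty\ge\frac Ab+gb^2\Big(\ln\frac2{\kappa b}-\gamma\Big)-\tilde O\Big(\frac1{\lambda L}\Big).\tag{29}$$
The first two terms on the right equal $\min_{n\ge0}[A/b+Be^{-2n/b^2}+gn]$. They are therefore at least the quantity (6), and this proves (4).

Given a large $n$, choose $g$ so that $n_w=n$. Then $E_1(n)\ge e_1(g)-gn$ gives the lower bound in (3). Both (3) and (4) hold with relative error $\tilde O(1/L)$. Since $\mathcal E''\gtrsim\lambda^{-5}$ near $n_w$ and $\mathcal E$ is eventually convex, every minimizing $n$ satisfies $|n/n_w-1|\lesssim L^{-1/2}=g^{1/5760}$. ∎

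We close by comparing with earlier results. Ref. [8] minimizes the right side of (29) with $\gamma$ replaced by $\gamma+\frac12$; see its Eq. (21), where the size parameter is $b/2$. The difference, $gb^2/2$, is the gradient energy of the tail, which is omitted there. It changes $e_1-E_\infty$ at relative order $1/|\ln g|$. At $g=9\times10^{-5}$, Eqs. (2) and (4) without their error terms give $e_1-E_\infty\approx0.060$ and $n_w\approx190$. The numerical $\sigma$-model values published in Ref. [6] are $0.062$ and $221$.

The theorem also shows that quantum fluctuations do not alter any order of the expansion in $1/|\ln g|$. The form of wavefunction proposed in Ref. [1] is optimal to that accuracy once its tail is screened as above. Its charge-two version, which was not found there to give a lowest branch, lies below two separate skyrmions at small $g$.

These statements concern the interior of the droplet, with $N\to\infty$ taken first, and do not cover the edge excitations of Ref. [1]. The exponent $\vartheta$ has not been optimized, and the proof gives no useful numerical value for the pairing threshold.
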